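\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Unit-Disk Range Counting Below the Square-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to preprocess a set $P$ of $n$ points in the plane so that the points in a query unit disk can be counted quickly. The best known data structure [Wang, 2022] has $O(nr)$ space and $O(\sqrt{n/r})$ query time, for $1\le r\le n/\log^2n$. We improve this trade-off over its whole range. With $O(nr)$ space, a query whose answer is $k$ takes $O(\log n+\sqrt{k/r}\cdot\log\log n/\log n)$ time. The construction is deterministic, the bound holds in the worst case, and the coordinates may be arbitrary real numbers. This has the following consequences.
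\begin{enumerate}
\item With linear space, the query time drops from $O(\sqrt n)$ to $O(\sqrt n\log\log n/\log n)$. It is $O(\log n)$ whenever $k\le\log^4n/(\log\log n)^2$.
\item The space that suffices for $O(\log n)$ query time drops from $O(n^2/\log^2n)$ to $O(n^2(\log\log n)^2/\log^4n)$.
\item The same bounds hold for halfplane range counting. There the best linear-space query time was $O(\sqrt n/\log^{c}n)$ for a small constant $c>0$ [Wang, 2025].
\end{enumerate}
\end{abstract}

\section{Introduction}

In the \emph{unit-disk range counting} problem, a set $P$ of $n$ points in the plane is to be preprocessed so that $|P\cap D|$ can be computed for any closed disk $D$ of radius $1$. Throughout, $k$ is the answer to the query and $\delta>0$ is an arbitrarily small constant.

The best known bounds are due to Wang~\cite{W22}, who carried the simplex range searching methods of Matou\v{s}ek~\cite{M92,M93} and Chan~\cite{C12} over to unit disks. For $1\le r\le n/\log^2n$, his structure has $O(nr)$ space, $O(nr(n/r)^\delta)$ preprocessing time, and $O(\sqrt{n/r})$ query time. At one end this gives linear space and $O(\sqrt n)$ query time. At the other it gives $O(n^2/\log^2n)$ space and $O(\log n)$ query time.

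This trade-off has the form of Chazelle's lower bound for triangle queries in the semigroup model~\cite{Ch89}. That bound does not apply to counting unweighted points. Chan and Zheng~\cite{CZ23} used bit packing to get slightly below $\sqrt n$ for several planar searching problems, and suggested doing the same for range counting. Wang~\cite{W25} then counted points in triangles in $O(\sqrt n/\log^{\Omega(1)}n)$ time with linear space. His partition tree ends in leaves of $\log^\tau n$ points, for a small constant $\tau$, and leaves with the same configuration share a lookup structure. The saving is at most the square root of the leaf size. We know of no previous $o(\sqrt n)$ bound for unit disks.

Another way to speed up a query is to exploit a small answer. The points in a unit disk can be reported in $O(\log n+k)$ time with linear space~\cite{CT16,WZ25}. Afshani and Chan~\cite{AC09} used a sequence of shallow cuttings for approximate counting. Sharir and Zaban~\cite{SZ13} obtained output-sensitive bounds for exact halfspace counting in higher dimensions, with near-linear space, by splitting the input into layers of increasing depth.

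\paragraph{Our result.} We save a factor of $\log n/\log\log n$ and, at the same time, replace $n$ by $k$ under the square root.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in the plane and let $1\le r\le n$. A data structure of $O(nr)$ space can be built deterministically in $O(n^{1+\delta}r)$ time, so that the number $k$ of points of $P$ in a query unit disk is computed in worst-case time
\[
O\!\left(\log n+\sqrt{k/r}\cdot\frac{\log\log n}{\log n}\right).
\]
\end{theorem}

For $r=1$ the preprocessing time equals the deterministic bound of~\cite{W22}. For large $r$ it is higher by a factor of at most $n^\delta$. The improvement in worst-case query time is polylogarithmic; we do not lower the exponent $1/2$.

\paragraph{The model.} We use the real RAM, in which constant-size algebraic predicates take constant time, together with integer words of $O(\log n)$ bits. Only indices and combinatorial data are packed into words. Real numbers are never rounded, and nothing is encoded in their digits.

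\medskip
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:app} gives applications, and Section~\ref{sec:con} discusses what remains open.

\section{Unit-disk range counting}\label{sec:main}

We assume that $n$ exceeds a suitable constant, and put
\[
s=\lfloor\varepsilon\log n/\log\log n\rfloor,
\]
where the small constant $\varepsilon>0$ is fixed in Lemma~\ref{lem:step}. The letter $n$ always denotes the size of the whole input, and $m$ the size of a subset.

\paragraph{An overview.} The combinatorial description of $s$ points fits in one word, so questions about them can be tabulated. This device appears in~\cite{CCILO18,W25}. If the leaves of a partition tree have $s$ points, it saves only a factor of $\sqrt s$. We use leaves of $s^2$ points instead, so that a query crosses $O(\sqrt m/s)$ leaves. In the dual plane, each leaf is cut into $O(s^2)$ trapezoids that meet at most $s$ curves each. One word per trapezoid keeps the space linear.

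The main difficulty is to spend constant time per leaf, since a separate search in each leaf costs $\Theta(\log s)$. We let the ancestors of the leaves hold samples of their curves, again in single words, and refine the position of the query in many leaves at once. This is modeled on the two-dimensional fractional cascading of Chan and Zheng~\cite{CZ22}. Their version stores entire arrangements and has expected bounds, whereas ours works on the packed descriptions and has a worst-case bound.

Sections~\ref{sec:cells}--\ref{sec:tree} set up the geometry and the partition tree. Section~\ref{sec:linear} gives the linear-space structure and Section~\ref{sec:trade} the trade-off. Section~\ref{sec:sens} replaces $m$ by $k$ at no cost in space.

\subsection{Reducing the problem to pairs of cells}\label{sec:cells}

Let $D_q$ be the unit disk centered at $q$.

\begin{lemma}[{\cite[Lemma 1]{W22}}]\label{lem:grid}
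In $O(n\log n)$ time and $O(n)$ space one can compute $O(n)$ interior-disjoint squares of side $1/\sqrt2$, the points of $P$ in each, and a set $N(C)$ of $O(1)$ squares for each square $C$. Every square belongs to $O(1)$ of these sets. Given $q$, in $O(\log n)$ time one can either conclude that $P\cap D_q=\emptyset$, or find a square $C\ni q$ such that the squares of $N(C)$ cover $P\cap D_q$.
\end{lemma}

Cut each square into $64$ \emph{cells} of diameter $1/8$, and assign each point to one cell. A query splits into $O(1)$ subqueries. Each concerns a pair of cells $(C,C')$, where $q\in C$ and the points of $C'$ are counted. Every point takes part in $O(1)$ pairs.

Let $d$ be the distance between the centers of $C$ and $C'$. If $d\le7/8$, then $D_q$ covers $C'$. Otherwise, choose coordinates in which the two centers are $(0,0)$ and $(0,d)$. For $q\in C$ and $p\in C'$ we then have $|x(p)-x(q)|\le1/8$ and $y(p)>y(q)$. Hence
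\begin{equation}\label{eq:pred}
p\in D_q\iff y(p)-y(q)\le\varphi(x(p)-x(q)).
\end{equation}
Here $\varphi(x)=\sqrt{1-x^2}$ on $[-1/2,1/2]$, and we continue $\varphi$ to the real line by its quadratic Taylor polynomials at $\pm1/2$.

Until Section~\ref{sec:wrap} we fix one pair of cells. We use only that $|x(q)|\le1/2$ and that $\varphi$ is even, is semialgebraic of constant complexity, and satisfies $\varphi''\le-1$.

\subsection{Basic concepts and observations}

The \emph{primal curve} $\ell_z$ and the \emph{dual curve} $z^*$ of a point $z$ are the graphs of
\[
\ell_z(x)=y(z)+\varphi(x-x(z)),\qquad z^*(x)=y(z)-\varphi(x-x(z)).
\]
A point $p$ is below $\ell_q$ exactly when $q$ is above $p^*$. By~\eqref{eq:pred}, a query asks for the number of such points. We call $x(q)$ the \emph{slope} of $\ell_q$.

If $x(q)<x(q')$, the derivative of $\ell_{q'}-\ell_q$ is at least $x(q')-x(q)$. This difference therefore increases from $-\infty$ to $+\infty$, and the two curves cross exactly once. Curves of equal slope are vertical translates. Dual curves behave in the same way, with the direction of monotonicity reversed.

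A \emph{primal} (or \emph{dual}) \emph{trapezoid} is a closed region bounded by two vertical lines and two primal (or dual) curves. A curve \emph{crosses} a trapezoid if it meets its interior. Otherwise it is \emph{below} or \emph{above} the trapezoid. By monotonicity, a curve of the same kind as the trapezoid is below it if and only if it passes on or below all four corners, and likewise for above. The curves that cross a trapezoid form its \emph{conflict list}.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item Let the primal curves $L,L'$ cross at $z$, and let the slope of the primal curve $\ell$ lie between theirs. If $\ell$ passes above $z$, then $\ell\ge\min\{L,L'\}$ everywhere. Otherwise $\ell\le\max\{L,L'\}$ everywhere.
\item If $q$ lies in a dual trapezoid with corners $c_1,\dots,c_4$, then $\min_i\ell_{c_i}\le\ell_q\le\max_i\ell_{c_i}$.
\end{enumerate}
\end{observation}
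\begin{proof}
For (1), one of $\ell-L$ and $\ell-L'$ is nondecreasing and the other is nonincreasing. Use one of them on each side of $z$. For (2), if a point $z$ is above every $\ell_{c_i}$, then $z^*$ is above all four corners. It is then above $q$, so $z$ is above $\ell_q$. The other inequality is symmetric.
\end{proof}

Fix a primal trapezoid $\sigma_0$ that contains the input points. Fix also a dual trapezoid $\tau_0$ over $[-1,1]$ such that their dual curves run strictly between its bottom and top. A query outside $\tau_0$ is trivial. We describe $\tau_0$ by four auxiliary dual curves, which are never counted: its bottom, its top, and two curves that cross the bottom at $x=\pm1$. Every dual trapezoid that we construct is then \emph{named} by at most six curves, namely its bottom, its top, and a crossing pair for each vertical side.

We assume general position. The points have distinct $x$-coordinates, no primal curve contains three of them, and the query avoids the finitely many curves and vertical lines with which it is compared. Symbolic perturbation~\cite{EM90} enforces this. We raise $q$ by an infinitesimal, which respects closed disks, and make all other perturbations much smaller.

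\begin{lemma}[Cutting Lemma~\cite{Ch93}]\label{lem:cut}
For each $\delta>0$ there is a constant $c\ge1$ such that the following holds. Let $\Gamma$ be a set of $m$ curves of the same kind as a trapezoid $\tau$, and suppose that $\chi$ pairs of them cross in the interior of $\tau$. Let $\kappa\ge1$ and $t=\max\{1,m/\kappa\}$. In $O(mt)$ time, $\tau$ can be subdivided into at most $c(t^{1+\delta}+\chi/\kappa^2)$ trapezoids, each crossed by at most $\kappa$ curves. We also obtain their conflict lists, the number of curves below each, and a point location structure with $O(1+\log t)$ query time. The new edges lie on curves of $\Gamma$, or on vertical lines through crossings among $\Gamma$ and the boundary curves of $\tau$.
\end{lemma}

For algebraic arcs, see~\cite{AS05} and~\cite[Appendix A]{W22}. For the restriction to $\tau$, see~\cite[Lemma 1]{W25}. As in~\cite{C12}, the size bound also holds for weighted curves, where a pair weighs the product of its weights. We need that version only for $t=O(1)$. The subdivision is then described by $O(1)$ curves, and exhaustive search finds it in polynomial time.

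\subsection{A partition tree}\label{sec:tree}

We need Chan's partition tree~\cite{C12} for our curves, with constant degree and a worst-case bound at every depth. The proof follows Chan's reweighting argument, with a greedy choice of the next cell as in~\cite{W25} and a test set as in~\cite{M92,W22}. To avoid a random order, we also charge each curve in advance for the unprocessed cells that it crosses.

\begin{lemma}\label{lem:tree}
There is an integer constant $B$ with the following property. Given a set $X$ of $m$ points, an integer $J\ge0$, and $1\le\gamma\le m$, we can build a tree of depth $J$ in $O(m\log m)+m(B^Jm/\gamma)^{O(1)}$ time. Each node $u$ has a primal trapezoid $\sigma_u$ and a nonempty set $P_u\subset\sigma_u$, and the following hold.
\begin{enumerate}
\item The root has $\sigma_0$ and $X$. A node $u$ has at most $2B$ children. Their trapezoids are interior-disjoint and lie in $\sigma_u$, and their sets partition $P_u$.
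\item There are at most $2B^j$ nodes of depth $j$, each with at most $\lceil m/B^j\rceil$ points.
\item For every $q\in\tau_0$ and every $j$, the curve $\ell_q$ crosses $O(B^{j/2}+\log^5(2m/\gamma))$ trapezoids of depth $j$, apart from some whose sets contain at most $\gamma+8$ points in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide $\tau_0$ by Lemma~\ref{lem:cut}, using the dual curves of $X$ and $\kappa=\gamma$. The test set $Q$ consists of the primal curves of all corners, so $|Q|=O((m/\gamma)^2)$. Let $\nu_j$ be the largest number of depth-$j$ trapezoids crossed by one curve of $Q$.

To construct depth $j+1$, we subdivide the trapezoids of depth $j$ one at a time. For $\ell\in Q$, let $a(\ell)$ count the new trapezoids that $\ell$ crosses, and let $b(\ell)$ count the unprocessed ones that it crosses. Give $\ell$ the weight
\[
w(\ell)=\beta^{a(\ell)+\theta b(\ell)},\qquad \beta=1+\frac1{2B},\qquad \theta=\lceil4c_1B^{1/3}\rceil,
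\]
where $c_1$ is a large constant independent of $B$. Let $W$ be the current total weight.

Suppose $i$ trapezoids are unprocessed. Choose the one, $\sigma$, that minimizes the weight $\chi_\sigma$ of the pairs crossing in its interior. A pair crosses at most once, so $\chi_\sigma\le W^2/i$. Let $W_\sigma$ be the weight of the curves that cross $\sigma$. Apply the weighted Cutting Lemma to these curves with $\delta=1/2$ and
\[
\kappa=c_1\bigl(W_\sigma B^{-2/3}+\sqrt{\chi_\sigma/B}\bigr).
\]
For large $c_1$ and $B$, this gives at most $B/2$ trapezoids. Assign each point to one of them, and add vertical cuts until each part has at most $\lceil m/B^{j+1}\rceil$ points. This takes at most $B$ cuts in $\sigma$ and at most $B^{j+1}$ cuts over the whole depth. Discard the empty parts. Properties (1) and (2) follow by induction.

Let $\ell$ cross $\lambda(\ell)\le2B$ of the parts of $\sigma$. Then $\sum_\ell w(\ell)\lambda(\ell)\le2B\kappa$. We have $\beta^\lambda\le1+\lambda/B$ for $0\le\lambda\le2B$, and $\beta^\theta\ge1+2c_1B^{-2/3}$. The new weight of the curves that cross $\sigma$ is therefore at most
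\[
\frac{W_\sigma+2\kappa}{1+2c_1B^{-2/3}}\le W_\sigma+2c_1\sqrt{\chi_\sigma/B}\le W_\sigma+\frac{2c_1W}{\sqrt{Bi}}.
\]
Thus $W$ grows by a factor of at most $1+2c_1/\sqrt{Bi}$. It starts at no more than $|Q|\beta^{\theta\nu_j}$, and $i$ takes distinct values that are at most $2B^j$. At the end, then,
\[
\beta^{\nu_{j+1}}\le W\le|Q|\,\beta^{\theta\nu_j}e^{O(B^{j/2})},
\qquad\text{so}\qquad
\nu_{j+1}\le\theta\nu_j+O(B^{j/2}+\log|Q|).
\]
Take $B$ so large that $\theta\le B^{2/5}$. Then $\nu_j=O(B^{j/2}+B^{2j/5}\log|Q|)=O(B^{j/2}+\log^5|Q|)$.

Now let $q$ lie in the dual trapezoid $\Delta$ of the initial subdivision. The curves of the four corners of $\Delta$ cross at most $4\nu_j$ trapezoids of depth $j$. Suppose $\ell_q$ crosses $\sigma_u$ and these four curves do not. By Observation~\ref{obs:basic}(2), one of them is below $\sigma_u$ and another is above it. For every $p\in P_u$, the curve $p^*$ therefore crosses $\Delta$ or contains a corner of $\Delta$. There are at most $\gamma+8$ such points, which proves (3).

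Apart from sorting and distributing the points and computing $Q$, the work is polynomial in $|Q|$ and $B^J$. This includes the arithmetic on the rational weights.
\end{proof}

\subsection{A linear-space data structure}\label{sec:linear}

All structures from now on share one lookup table. It takes $O(n)$ time and space and is charged only once.

\begin{theorem}\label{thm:linear}
For a set $X$ of $m\le n$ points, a structure of $O(m)$ space can be built in $O(mn^\delta)$ time that counts the points below a query curve in $O(\log n+\sqrt m/s)$ time.
\end{theorem}

At first we allow $m^{O(1)}n^{o(1)}$ preprocessing time. Let $H$ be the least integer with $B^{H/2}\ge\log\log n$. Any constant raised to the power $H$ is $(\log\log n)^{O(1)}$. Assume for now that $m\ge s^2B^H$.

Build the tree of Lemma~\ref{lem:tree} with $\gamma=1$ and the least $J$ such that $m/B^J\le s^2$. Then $J\ge H$. A node of depth $J-h$ has \emph{height} $h$ and at most $s^2B^h$ points. There are $O(m/(s^2B^h))$ nodes of height $h$. A query curve crosses
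\begin{equation}\label{eq:visited}
V_h=O\!\left(\frac{\sqrt m}{sB^{h/2}}+\log^5m\right)
\end{equation}
of their trapezoids. Each node stores $\sigma_u$ and $|P_u|$.

Each node of height $H$ also stores its points, and those of the auxiliary curves, in an array. Within its subtree, a curve is identified by its index in that array, which has $O(\log\log n)$ bits.

\paragraph{Records and pieces.} Let $c$ be the constant of Lemma~\ref{lem:cut} for $\delta=1/2$, and let $\rho=4c^2B^4$. For each node $u$ of height $h\le H$ we construct a subdivision $\Xi_u$ of $\tau_0$. Each of its trapezoids is crossed by at most $s\rho^h$ dual curves of $P_u$. For $h=H$, we apply Lemma~\ref{lem:cut} to $\tau_0$. For a child $v$ of $u$, we apply it inside each $\Delta\in\Xi_u$ to the curves of $P_v$ that cross $\Delta$.

A pair $(u,\Delta)$ with $\Delta\in\Xi_u$ is a \emph{record}. Its children are the records $(v,\Delta')$ where $v$ is a child of $u$ and $\Delta'\subseteq\Delta$. Their number is at most a constant $A\ge2$. A record of height $0$ is a \emph{piece}. A piece $\pi=(v,\Delta)$ has a conflict list $X_\pi$ of at most $s$ curves. It stores the number of dual curves of $P_v$ below $\Delta$.

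\begin{lemma}\label{lem:records}
There are $O(m)$ records.
\end{lemma}
\begin{proof}
Put $t_h=s(B/\rho)^h$, which is at least $1$ for $h\le H$. We claim that $|\Xi_u|\le2ct_h^2$ at height $h$. For $h=H$ this follows from Lemma~\ref{lem:cut}. For a child $v$ of $u$, each application of that lemma has $t\le\rho$, and the values of $\chi$ sum to at most $|P_v|^2$. Hence
\[
|\Xi_v|\le c\rho^{3/2}|\Xi_u|+ct_{h-1}^2\le(2c^2B^2\rho^{-1/2}+c)\,t_{h-1}^2=2ct_{h-1}^2.
\]
Multiplying by the number of nodes of height $h$ and summing over $h$ gives $O(m)$.
\end{proof}

\paragraph{Samples.} Each piece $\pi=(v,\Delta)$ has subsets $S_{\pi,0},\dots,S_{\pi,H}$ of $X_\pi$ such that
\begin{equation}\label{eq:sample}
S_{\pi,0}=X_\pi,\qquad |S_{\pi,h}|\le s/A^h.
\end{equation}
They are chosen in Lemma~\ref{lem:samples}. For $q\in\Delta$ they define nested trapezoids around $q$. We set $T_{\pi,H+1}(q)=\Delta$. We let $T_{\pi,h}(q)$ be the trapezoid containing $q$ in the vertical decomposition of $S_{\pi,h}$ inside $T_{\pi,h+1}(q)$. Let $\lambda_{\pi,h}(q)$ be the number of curves of $X_\pi$ that cross $T_{\pi,h}(q)$.

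A query $q$ \emph{visits} the record $(u,\Delta)$ if $\ell_q$ crosses $\sigma_u$ and $q\in\Delta$. The \emph{active pieces} of a visited record are the pieces below it whose trapezoids contain $q$. There is one for each leaf below $u$, so there are at most $(2B)^h$ at height $h$. The \emph{state} of the record lists its active pieces $\pi$, together with the names of their trapezoids $T_{\pi,h}(q)$. We number the pieces separately below each record of height $H$. A state then has $(\log\log n)^{O(1)}$ bits.

\paragraph{Pages.} The \emph{type} of a sequence of dual curves consists of the $x$-order of their defining points and the $x$-order of their pairwise crossings, with ties. It determines the vertical order of the curves in every slab between consecutive crossings.

For at most $3s$ curves, the type is determined by $O(s^4)$ semialgebraic predicates of constant complexity in $O(s)$ real variables. Eliminate the quantifiers in each predicate and apply the bound on the number of sign conditions~\cite{BPR,Wa68}. This shows that there are $2^{O(s\log s)}$ types. We number the types as they occur during preprocessing, so a type number has $O(s\log s)$ bits.

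The \emph{page} of a record of height $h$ lists $h$, the pieces $\pi$ below the record, the names of their trapezoids, and their samples $S_{\pi,j}$ for all $j\ge h$. It also gives the type number of the sequence of curves mentioned. There are at most $A^h$ pieces. By~\eqref{eq:sample}, the samples have at most $2s$ entries in total, and naming the pieces' trapezoids takes at most $6A^h\le s$ more. A page therefore has $O(s\log\log n)$ bits, where the constant does not depend on $\varepsilon$.

Put $\mu_h=9(2B)^h(4A)^{h+1}$.

\begin{lemma}\label{lem:step}
For small enough $\varepsilon$, a page fits in one word, and a table of size $O(n)$ supports the following. The state of a visited record of height $H$ is found in $O(\log s)$ time. The state of a visited record of height $h<H$ is found from the state of its parent in time
\[
O\Bigl(h+1+\sum_{\pi\ \mathrm{active}}\lambda_{\pi,h+1}(q)/\mu_h\Bigr).
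\]
At a piece $\pi$ we also obtain the number of curves of $X_\pi$ below $q$.
\end{lemma}
\begin{proof}
At height $H$, let $Z$ be the set of all curves on the page. At height $h<H$, the active pieces are those on the page that occur in the parent's state. Let $Z$ consist of the curves that name their trapezoids $T_{\pi,h+1}(q)$, and the curves of $S_{\pi,h}$ that cross $T_{\pi,h+1}(q)$. All these curves are on the page. The type determines which of them cross which trapezoids, so $Z$ depends only on the page and the parent's state.

Locate $q$ by two binary searches: first among the vertical lines through the crossings of $Z$, then among the curves of $Z$ in the resulting slab. This takes $O(\log|Z|)$ comparisons, each between $q$ and at most two curves given by their indices. The outcome determines the new state. At height $H$ this holds because the page contains the trapezoids of all its pieces and all the samples $S_{\pi,H}$. At lower heights it holds because the decomposition inside $T_{\pi,h+1}(q)$ uses only curves of $Z$. At a piece, each curve of $X_\pi$ either belongs to $Z$ or is known from the type to be below or above $T_{\pi,1}(q)$. The count is therefore determined as well.

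Hence the whole search tree, including the outputs at its leaves, is a function of the page and the parent's state. Choose $\varepsilon$ so that these two strings together have at most $\frac12\log n$ bits. After all pages have been made, we precompute the search tree for every valid pair of strings. This takes $\sqrt n\,s^{O(1)}=O(n)$ time and space.

Finally, for $h<H$ we have $|Z|\le(2B)^h(6+\max_\pi\lambda_{\pi,h+1}(q))$. The time bound follows from $6+\lambda\le(6+\mu_h)(1+\lambda/\mu_h)$ and $\log\mu_h=O(h+1)$.
\end{proof}

\paragraph{Choosing the samples.} For a piece $\pi$ and a query $q$, let $I_\pi(q)$ be the set of heights $h<H$ at which $\pi$ is an active piece of a visited record. This set does not depend on the samples. Define
\[
f_\pi(q)=\sum_{h\in I_\pi(q)}\lambda_{\pi,h+1}(q)/\mu_h,\qquad e_\pi(q)=\sum_{h\in I_\pi(q)}(2B)^{-h}.
\]
Then $0\le f_\pi(q)\le s$. Also, $\sum_\pi e_\pi(q)$ is at most the number of visited records.

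\begin{lemma}\label{lem:samples}
Samples satisfying~\eqref{eq:sample} can be found in $m^{O(1)}n^{o(1)}$ time such that, for every query $q$,
\[
\sum_\pi f_\pi(q)\le2\sum_\pi e_\pi(q)+O(s\log m).
\]
\end{lemma}
\begin{proof}
First consider one piece and one query in its trapezoid. For $1\le h\le H$, put each curve of $X_\pi$ into $S_{\pi,h}$ independently with probability $\alpha=(4A)^{-h}$. We claim that $\mathbb E[\lambda_{\pi,h}(q)]\le6/\alpha$. This is a standard sampling estimate~\cite{CS89}, and it has a short direct proof.

Fix the samples with index larger than $h$. Walk upward and downward from $q$ until a curve of $S_{\pi,h}$ or the boundary of $T_{\pi,h+1}(q)$ is reached. Each walk passes at most $1/\alpha$ curves in expectation. The two walks determine the top and bottom curves of $T_{\pi,h}(q)$. Any other curve that crosses this trapezoid crosses its top or bottom edge, to the left or to the right of $q$. Follow each of these four half-edges away from the vertical line through $q$. The curves not met by the two walks are still sampled independently, and the half-edge ends no later than its first crossing with a sampled one. Each half-edge thus contributes at most $1/\alpha$ in expectation, which proves the claim.

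By Markov's inequality, \eqref{eq:sample} fails with probability at most $\sum_{h\ge1}4^{-h}=1/3$. Conditioned on~\eqref{eq:sample}, we have $\mathbb E[\lambda_{\pi,h}(q)]\le9(4A)^h$. Hence $\mathbb E[f_\pi(q)]\le e_\pi(q)$.

Next consider the arrangement formed by the dual curves of $X$, the auxiliary curves, the vertical lines through their crossings, and the dual curves of the corners of all $\sigma_u$. For any choice of samples, every $f_\pi$ and $e_\pi$ is constant on each face of this arrangement in $\tau_0$. Let $\Lambda$ contain one point from each such face, so $|\Lambda|=m^{O(1)}$. We fix the samples one piece at a time, using the potential
\[
\Phi=\sum_{q\in\Lambda}\ \prod_{\pi\ \mathrm{fixed}}\frac{1+f_\pi(q)/s}{1+e_\pi(q)/s}.
\]
Initially $\Phi=|\Lambda|$. The conditioned random choice for the next piece does not increase $\Phi$ in expectation. We can therefore find samples that satisfy~\eqref{eq:sample} and do not increase $\Phi$ by trying all possibilities, of which there are at most $2^{sH}=n^{o(1)}$.

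At the end, every term of $\Phi$ is at most $|\Lambda|$. Take logarithms, and use $x/2\le\ln(1+x)$ on $[0,1]$ and $\ln(1+x)\le x$. This gives $\sum_\pi f_\pi(q)\le2\sum_\pi e_\pi(q)+2s\ln|\Lambda|$.
\end{proof}

\paragraph{The query algorithm.} We traverse the partition tree from the root. If $\ell_q$ is above $\sigma_u$, we add $|P_u|$ to the count. If it is below $\sigma_u$, we skip $u$. If it crosses $\sigma_u$, we proceed to the children, after doing the following when $u$ has height $h\le H$.

We first find the record of $u$ that contains $q$. For $h=H$ this takes $O(\log s)$ time by point location in $\Xi_u$. For $h<H$ it takes $O(1)$ time, since the record is a child of the parent's record. We then compute its state by Lemma~\ref{lem:step}. At a piece, we add its stored count and the count supplied by that lemma. Their sum is the number of points of the leaf below $\ell_q$, so the algorithm is correct.

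\paragraph{Time analysis.} By Lemmas~\ref{lem:step} and~\ref{lem:samples}, the query time is
\[
O\Bigl(\sum_{h\le J}V_h+V_H\log s+\sum_{h<H}(h+1)V_h+s\log m\Bigr).
\]
Substitute~\eqref{eq:visited}, and use $B^{H/2}\ge\log\log n$ and $H^2=O(\log\log n)$. The bound becomes
\[
O\bigl(\sqrt m/s+\log^6m+\log^5m\cdot\log\log n+s\log m\bigr).
\]
If $m\le\log^{10}n$, the last three terms are $O(\log n)$. Otherwise they are $O(m^{1/5})=O(\sqrt m/s)$. The space is $O(m)$ by Lemma~\ref{lem:records}, since each record takes $O(1)$ words.

If $m<s^2B^H$, we split $X$ into at most $B^H$ sets of at most $s^2$ points. We treat each as a one-node tree, with $0$ in place of $H$. A set of $m'\le s^2$ points has $O(1+m'^2/s^2)=O(m')$ pieces. A query takes $O(B^H\log s)=O(\log n)$ time in total.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
It remains to reduce the preprocessing time. We use a constant number of rounds of coarse partitioning, as in~\cite{M93,W22}. Let $t=\lceil n^{\delta'}\rceil$ for a small constant $\delta'$. If $m\le t^{10}$, we use the structure above, which is built in $O(mn^\delta)$ time when $\delta'$ is small enough.

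Otherwise, apply Lemma~\ref{lem:tree} with $J=\lceil\log_Bt\rceil$ and $\gamma=m/t^3$, in $mt^{O(1)}$ time. Merge all leaves with fewer than $m/t^2$ points into one set, which has $O(m/t)$ points. Recurse on this set and on every other leaf. Since $\gamma+8<m/t^2$, the exceptional leaves in Lemma~\ref{lem:tree}(3) have all been merged.

A query tests the $O(t)$ remaining leaves. It recurses into the merged set and into $O(\sqrt t)$ crossed leaves. Its time satisfies
\[
Q(m)\le O(t)+O(\sqrt t)\,Q(O(m/t)).
\]
The recursion has constant depth, and $Q(m)=O(\sqrt m/s)$ for $t^9\le m\le t^{10}$. Hence the same bound holds for all larger $m$. The space remains $O(m)$.
\end{proof}

\subsection{Trade-offs}\label{sec:trade}

\begin{theorem}\label{thm:trade}
For a set of $m\le n$ points and any $r\ge1$, a structure of $O(mr)$ space can be built in $O(mrn^\delta)$ time that answers a query in $O(\log n+\sqrt{m/r}/s)$ time.
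\end{theorem}
\begin{proof}
We use the standard combination with a cutting~\cite{M93,W22}. We may assume $r\le m$. Lemma~\ref{lem:cut} with $\kappa=m/r$ subdivides $\tau_0$ into $O(r^2)$ trapezoids. For each, we store the number of dual curves below it and the structure of Theorem~\ref{thm:linear} on its conflict list. A query locates $q$ and consults one of these structures.
\end{proof}

\subsection{An output-sensitive data structure}\label{sec:sens}

A separate shallow cutting for each possible magnitude of $k$ would cost a logarithmic factor in space. We instead peel the points into layers, as in~\cite{SZ13}. We show that every query, however deep, can count an entire layer by looking at two short lists. The first lemma is a shallow cutting in the form of a convex chain (compare~\cite{CT16,WZ25}). Its size is charged to the points that it cuts off.

\begin{lemma}\label{lem:chain}
Let $X$ be a set of $m$ points, and let $K\ge1$ be an integer with $m>4K$. In $O(m^{1+\delta})$ time we can find primal curves $L_1,\dots,L_M$ whose slopes increase from $-1$ to $1$ and which all appear on their upper envelope $E$. We also find the set $X_j$ of points of $X$ strictly below each $L_j$. With $Y=\bigcup_jX_j$, the following hold.
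\begin{enumerate}
\item $|X_j|\le4K$ for all $j$, and $\sum_j|X_j|\le8|Y|$.
\item If a query curve passes above $E$ somewhere, then at least $K$ points of $X$ are below it.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Covering the shallow queries.} Let $\eta$ be a large constant and $\kappa_j=K\eta^j$. Start with $\tau_0$ at the first stage $j$ for which $\kappa_j\ge m$. To pass from stage $j$ to stage $j-1$, subdivide every surviving trapezoid by Lemma~\ref{lem:cut} with $\kappa=\kappa_{j-1}$. Discard the parts that have more than $2K+1$ dual curves below them. Stop at stage $0$.

Let $N_j$ be the number of survivors at stage $j$. A point in a survivor has at most $4\kappa_j$ curves strictly below it. Only $O(m\kappa_j)$ crossings have this property, by the Clarkson--Shor bound~\cite{CS89}, since lower envelopes of dual curves have linear size. Thus
\[
N_{j-1}\le c\eta^{1+\delta}N_j+O(\eta m/\kappa_{j-1}).
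\]
For $\eta^\delta\ge2c$ this gives $N_j=O((m/\kappa_j)^{1+2\delta})$. The time is $O(\sum_jN_j\kappa_j)=O(m^{1+2\delta})$, which includes listing the curves below each survivor.

Let $E^0$ be the upper envelope of the primal curves of the corners of the final survivors. Let $L^0_1,L^0_2,\dots$ be its curves from left to right, and let $X^0_j$ be the set of points strictly below $L^0_j$. The survivors cover the bottom edge of $\tau_0$, so the slopes increase from $-1$ to $1$. Also $|X^0_j|\le3K+1\le4K$.

A generic $q\in\tau_0$ with at most $2K+1$ points below $\ell_q$ lies in a survivor. By Observation~\ref{obs:basic}(2), it satisfies $\ell_q\le E^0$. Now raise $L^0_j$ slightly to a generic curve. Its defining point stays in $\tau_0$, because $m>4K$. The raised curve passes above $E^0$, so it has at least $2K+2$ points below it. At most two of them lie on $L^0_j$, so $|X^0_j|\ge2K$.

\emph{Thinning the envelope.} Let $i<j<l$. Since $L^0_j$ appears on the envelope, Observation~\ref{obs:basic}(1) gives $L^0_j\ge\min\{L^0_i,L^0_l\}$. Hence the indices $j$ with $p\in X^0_j$ form an interval, for every point $p$.

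Start a round with $i=1$. Find the largest $j\ge i$ with $|X^0_i\cap X^0_j|\ge K$, and keep $L^0_i$ and $L^0_j$. Unless $j$ is the last index, start the next round with $j+1$. The kept curves are $L_1,\dots,L_M$. The starting set of each round has more than $K$ points outside the previous starting set. By the interval property, these points are in no earlier starting set either. There are thus at most $|Y|/K$ rounds, which proves (1).

For (2), let $L,L'$ be the consecutive kept curves whose slopes enclose that of the query curve $\ell$. If $\ell$ passes above $E$ somewhere, then Observation~\ref{obs:basic}(1) shows that it passes above the crossing of $L$ and $L'$. If these two curves are consecutive on $E^0$, then $\ell$ passes above a vertex of $E^0$, and more than $2K$ points are below it. Otherwise at least $K$ points are below both $L$ and $L'$. These points are below $\ell$, because $\ell\ge\min\{L,L'\}$.

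Computing the envelope and thinning it take $O(m^{1+2\delta}\log m)$ time. Rescaling $\delta$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:layer}
In the setting of Lemma~\ref{lem:chain}, there is a structure of $O(|Y|r)$ space, built in $O(|Y|rn^\delta)$ additional time, that does one of the following for each query curve $\ell$, in $O(\log n+\sqrt{K/r}/s)$ time.
\begin{enumerate}
\item It counts the points of $X$ below $\ell$.
\item It counts the points of $Y$ below $\ell$. In this case at least $K$ points of $X$ are below $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Store the structure of Theorem~\ref{thm:trade} for each $X_j$ and each $X_j\cup X_{j+1}$. Store also the vertices of $E$, and the sorted $x$-coordinates of $Y$ and of each $X_j$. The space and time bounds follow from Lemma~\ref{lem:chain}(1).

Find the curves $L_j,L_{j+1}$ whose slopes enclose that of $\ell$, and let $z$ be their crossing. If $\ell$ does not pass above $z$, then $\ell\le\max\{L_j,L_{j+1}\}$. One query on $X_j\cup X_{j+1}$ then gives outcome (1).

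Otherwise Lemma~\ref{lem:chain}(2) applies, and we must count the points of $Y$. The set $\{x:\ell(x)>E(x)\}$ is an intersection of half-lines of both directions. It is therefore a bounded interval $(x_1,x_2)$, and it contains $x(z)$. Binary searches on the two sides of $z$ find the curves $L_a$ and $L_b$ of $E$ that $\ell$ crosses at $x_1$ and $x_2$.

All points of $Y$ with $x_1<x(p)<x_2$ are below $\ell$. For $x\le x_1$ we have $\ell\le L_a$, so every point below $\ell$ in that range belongs to $X_a$. For $x>x_1$ we have $\ell>L_a$, so every point of $X_a$ in that range is below $\ell$. Symmetric statements hold for $x_2$ and $X_b$. Let $k_a$ and $k_b$ be the numbers of points of $X_a$ and $X_b$ below $\ell$. The count for $Y$ is then
\[
|\{p\in Y:x_1<x(p)<x_2\}|+k_a-|\{p\in X_a:x(p)>x_1\}|+k_b-|\{p\in X_b:x(p)<x_2\}|.
\]
It is computed by $O(1)$ binary searches and two queries on sets of at most $4K$ points.
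\end{proof}

\begin{theorem}\label{thm:sens}
For a set of $m\le n$ points and any $r\ge1$, a structure of $O(mr)$ space can be built in $O(mrn^\delta)$ time that answers a query with answer $k$ in $O(\log n+\sqrt{k/r}/s)$ time.
\end{theorem}
\begin{proof}
Let $K_i=4^i\lceil rs^2\log^2n\rceil$. For $i=0,1,\dots$, let $X$ be the set of remaining points. If $|X|\le4K_i$, build the structure of Theorem~\ref{thm:trade} on $X$ and stop. Otherwise apply Lemmas~\ref{lem:chain} and~\ref{lem:layer} with $K=K_i$, and remove the layer $Y$. There are $O(\log m)$ layers and they are disjoint. This gives the space bound and, after rescaling $\delta$, the preprocessing time.

A query visits the layers in order and adds up their counts. It stops at the first outcome (1) of Lemma~\ref{lem:layer}, or at the last layer. Layer $i$ costs $O(2^i\log n)$ time, so the total is dominated by the last layer visited. If that layer has index $i\ge1$, then $k\ge K_{i-1}$, and so $2^i\log n=O(\sqrt{k/r}/s)$.
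\end{proof}

\subsection{Wrapping things up}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the structure of Theorem~\ref{thm:sens} for every nontrivial pair of cells from Section~\ref{sec:cells}. The sizes of their point sets sum to $O(n)$. Types do not depend on the pair of cells, so one lookup table serves all of them. The space is $O(nr)$ and the preprocessing time is $O(n^{1+\delta}r)$. A query consists of $O(1)$ subqueries, each with answer at most $k$. Since $s=\Theta(\log n/\log\log n)$, the bound follows.
\end{proof}

Taking $r=1$ and $r=n(\log\log n)^2/\log^4n$ gives the two ends of the trade-off.

\begin{corollary}\label{cor:ends}
Unit-disk range counting queries on $n$ points can be answered
\begin{enumerate}
\item in $O(\log n+\sqrt k\log\log n/\log n)$ time, and hence in $O(\sqrt n\log\log n/\log n)$ time, with $O(n)$ space;
\item in $O(\log n)$ time with $O(n^2(\log\log n)^2/\log^4n)$ space.
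\end{enumerate}
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Halfplane range counting}

\begin{corollary}
Theorem~\ref{thm:main} and Corollary~\ref{cor:ends} also hold for halfplane queries.
\end{corollary}
\begin{proof}
After one of four rotations, a halfplane has the form $y\le ax+b$ with $|a|\le1$. Take $\varphi(x)=-x^2$. The map $(x,y)\mapsto(x,y-x^2)$ sends the halfplane to the region on or below $\ell_q$, where $q=(a/2,\,b+a^2/4)$. The conditions at the end of Section~\ref{sec:cells} hold, so Theorem~\ref{thm:sens} applies to each of the four rotated and mapped copies of $P$.
\end{proof}

\subsection{Queries on congruent circles}

A unit disk contains a point exactly when its center is within distance $1$ of the point. Two unit circles meet exactly when their centers are within distance $2$. Applying Theorem~\ref{thm:main} to the centers gives the following.

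\begin{corollary}
Given $n$ unit disks, one can count those that contain a query point within the bounds of Theorem~\ref{thm:main}. Given $n$ unit circles, one can count those that meet a query unit circle within the same bounds.
\end{corollary}

\section{Concluding remarks}\label{sec:con}

Our result falls short of two natural targets. The first is $O(\sqrt n/\log n)$ query time with linear space. The searches in our structure cost $O(1)$ per leaf on average, so the remaining factor $\log\log n$ comes entirely from the capacity of a page. Already $s$ lines have $2^{\Theta(s\log s)}$ order types~\cite{GP86}, and a word cannot describe an arbitrary configuration of more than $O(\log n/\log\log n)$ of them. This limits the method; it is not a lower bound for the problem.

The second target is $O(n^{1/2-c})$ query time with linear space for arbitrary real inputs, for some constant $c>0$. We can neither achieve this nor rule it out. Our logarithmic saving depends on the points being unweighted, and Theorem~\ref{thm:main} makes no claim for the semigroup model.

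\end{document}
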